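# Lowest droplets and domain walls in two-dimensional Gaussian Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picco, Ritort and Sales expressed the thermal exponent of a spin glass as $\theta=\theta_l+d\lambda_l$, where $\theta_l$ and $\lambda_l$ describe the energy and size of the first excitation. In two dimensions they estimated $\theta=-0.46(1)$ and concluded that $\theta$ lies below the domain-wall exponent $\theta_{DW}$. We compare droplets and walls rigorously. On the $L\times L$ torus, let $D_L$ be the mean domain-wall energy for the cheapest of the three antiperiodic twists. We prove that the cheapest system-size excitation, compact or not, costs on average at least $cD_L$. We also prove that the first excitation is of system size with probability at most $C/(L^2D_L)$, and that its mean volume is at least $c/D_L$. The constants do not depend on $L$. The scaling ansatz that defines $\lambda_l$ therefore forces $\theta=\theta_{DW}$, where $\theta_{DW}$ is the exponent of $D_L$. The proof shows that a bounded number of cheap large droplets can be recombined into a cheap domain wall.

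## I. Introduction

The droplet theory of spin glasses [1] assumes that one exponent governs all low-energy excitations of a given length, whether they are closed droplets or walls forced through the sample by the boundary conditions. The two-dimensional Gaussian Ising spin glass is the main testing ground for this assumption. For walls, exact ground states give $\theta_{DW}=-0.2793(3)$ [2], and the value appears not to depend on how the wall is forced [3]. Early work on droplets found exponents below $-0.4$ and suggested that fractal droplets are cheaper than walls [4].

Picco, Ritort and Sales (PRS) [5] approached the problem without perturbing the Hamiltonian. They measured the energy and volume of the first excitation, derived $\theta=\theta_l+d\lambda_l$ from a scaling ansatz, and argued heuristically that $\theta_l=-d$. Their data gave $\lambda_l=0.770(5)$ and $\theta=-0.46(1)<\theta_{DW}$.

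Moore attributed such discrepancies to corrections to scaling, and Hartmann and Moore observed the predicted crossover for droplets grown around a central spin [6]. For first excitations they could reach no conclusion: sizes up to $L=64$ gave $\lambda_l=0.67(4)$ with free boundaries and $1.04(5)$ with fixed ones [7]. Rigorous work has dealt with chaos and with the critical droplets of single bonds [8]. We know of no theorem that bounds the energy of large droplets from below by that of domain walls.

Can a large droplet be asymptotically cheaper than every domain wall? We show that it cannot. The proof has three ingredients.

1. In the gauge of the ground state, the couplings have a log-concave law. Log-concavity of the disorder seen from a sampled configuration has recently been used to compute mean-field free energies [9]. Here it shows that a cheap droplet can be found in any prescribed region of macroscopic size.
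2. These droplets can be made to intersect. We adapt the cascade over scales of Köhler-Schindler and Tassion [10], which builds on [11]. Their theorem assumes positive association, which we do not have, so we give a complete argument.
3. Intersecting droplets can be recombined into a wall, although bond energies have both signs. This uses Edmonds' matching polytope [12] and the tight-cut and dimension arguments of matching theory [13].

Section II states the results and sets up the method. Section III treats $\theta_l$, Sec. IV compares large droplets with walls, and Sec. V treats $\lambda_l$. Section VI gives the conclusions. Appendices A and B contain the two deterministic arguments.

## II. Basis of the approach

### A. The exponents and the main result

Let $L\ge4$ be even and $V=L^2$. On the periodic square lattice take

$$\mathcal H=-\tfrac12\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j ,$$

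with $2V$ independent standard Gaussian couplings. The factor $1/2$ only fixes the unit of energy. An overbar denotes the disorder average.

A *wall* is a set $Z$ of bonds containing an even number of the bonds of each plaquette. We draw it on the dual lattice, where it is a union of loops. Its *class* $[Z]\in\mathbb Z_2^2$ records the parity of its intersection with a row and with a column of bonds. Walls form a group under symmetric difference $\triangle$.

The walls of class $0$ are the boundaries of sets of spins. A *droplet* is a minimal nonempty wall of class $0$, and every wall of class $0$ is a disjoint union of droplets. The first excitation is therefore a droplet, and it is almost surely unique. We write $G$ for its energy and $v\le V/2$ for the number of spins it reverses.

Fix $0<\delta\le1/2$. A wall is *$\delta$-large* if its periodic lift to the plane contains a path of diameter at least $\delta L$ in the maximum norm. Nothing else is assumed about its shape. Let $X_\delta$ be the least excitation energy among configurations that differ from the ground state along a $\delta$-large wall.

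A droplet with $v\ge\delta^2V$ is $\delta$-large. Otherwise its lift would contain a loop enclosing fewer than $\delta^2V$ spins, and by minimality this loop would be the whole droplet.

The four classes $\alpha$ correspond to the boundary conditions PP, AP, PA and AA. Let $E_\alpha$ be their ground-state energies, with $E_0=E_{PP}$, and put

$$D_L=\min_{\alpha\ne0}\overline{|E_\alpha-E_0|}. \tag{1}$$

By symmetry and the triangle inequality, $D_L\le\overline{|E_{AA}-E_{PP}|}\le2D_L$. We define $\theta_{DW}$ by $D_L=L^{\theta_{DW}+o(1)}$.

**Theorem.** *There are positive constants, independent of $L$, such that*

$$c/V\le\overline G\le C/V, \tag{2}$$

$$\overline{X_\delta}\ge c_\delta D_L, \tag{3}$$

$$P(\text{the lowest droplet is }\delta\text{-large})\le \frac{C_\delta}{VD_L}, \tag{4}$$

$$\overline v\ge c/D_L . \tag{5}$$

No scaling hypothesis enters the theorem. Equation (2) says that $\theta_l=-2$, and the main content is in (3)–(5).

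The PRS ansatz for the size distribution, with $\lambda_l<1$, implies

$$P(v\ge V/4)=V^{-\lambda_l+o(1)},\qquad \overline v=V^{1-\lambda_l+o(1)} . \tag{6}$$

PRS use both the large-size sector and the mean size to measure $\lambda_l$. On the other hand, (4) and (5) give

$$\frac{c}{\overline v}\le D_L\le\frac{C}{V\,P(v\ge V/4)} . \tag{7}$$

Under (6), both sides of (7) equal $L^{2(\lambda_l-1)+o(1)}$.

**Corollary.** *If (6) holds, then $\theta_{DW}$ exists and $\theta=\theta_l+2\lambda_l=\theta_{DW}$. The first relation in (6) alone excludes $\theta<\theta_{DW}$.*

### B. The gauge of the ground state

Assign to each wall the energy $\mathcal E_J(Z)=-\frac12\sum_eJ_e+\sum_{e\in Z}J_e$. Then $E_\alpha$ is the minimum of $\mathcal E_J$ over the class $\alpha$.

Let $\mathbb G$ be a subgroup of walls, and let $Z_*$ be the almost surely unique minimizer of $\mathcal E_J$ in $\mathbb G$. Define $K$ by reversing the signs of $J$ on $Z_*$. For every wall $Z$,

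$$\mathcal E_J(Z_*\triangle Z)-\mathcal E_J(Z_*)=K(Z):=\sum_{e\in Z}K_e .$$

Thus $K$ lies in the convex cone $\{K:K(Z)\ge0\text{ for all }Z\in\mathbb G\}$. The $|\mathbb G|$ images of this cone under sign reversals tile $\mathbb R^{2V}$, and sign reversals preserve the Gaussian measure. Hence the cone has measure $1/|\mathbb G|$, and *the law of $K$ is the Gaussian measure conditioned on the cone*.

We write $\mu$ for this law when $\mathbb G$ is the class $0$, $\mu_\alpha$ when it consists of the classes $0$ and $\alpha$, and $\mu_*$ when it consists of all walls. The corresponding averages are $\langle\cdot\rangle$, $\langle\cdot\rangle_\alpha$ and $\langle\cdot\rangle_*$. The cones are nested, so

$$\mu_*\le2\mu_\alpha\le4\mu . \tag{8}$$

All three laws are translation invariant, and $\mu_*$ has every symmetry of the lattice.

Under $\mu$, the variables $G$ and $X_\delta$ are minima of linear forms $K(Z)$, hence concave functions of $K$. So is

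$$W_\alpha=\min_{[Z]=\alpha}K(Z),$$

which under $\mu_\alpha$ has the law of $|E_\alpha-E_0|$.

### C. Consequences of convexity

Let $\nu$ be a Gaussian measure conditioned on a convex set. Prékopa's theorem [14] states that

$$\nu(sA+(1-s)B)\ge\nu(A)^s\nu(B)^{1-s} \tag{9}$$

for convex sets $A,B$ and $0<s<1$. In particular, $S(t)=\nu(X>t)$ is log-concave whenever $X$ is concave. The next lemma collects standard properties of such tails [15].

**Lemma 1.** *Let $X,X_1,\dots,X_n$ be concave, integrable and almost surely positive. Then*

$$S(u)\ge S(s)^{u/s}\quad(0<u\le s), \tag{10}$$

$$\nu(X\le t)\le t/\langle X\rangle_\nu, \tag{11}$$

$$\min_i\langle X_i\rangle_\nu\le2n\,\langle\min_iX_i\rangle_\nu . \tag{12}$$

*Proof.* The function $\log S$ is concave and vanishes at $0$. This gives (10), and also $S(s+t)\le S(s)S(t)$. Integrating over $s$ yields $\langle X\rangle_\nu\le t+S(t)\langle X\rangle_\nu$, which is (11). If $M$ is the left side of (12), then (11) gives $\nu(\min_iX_i>t)\ge1-nt/M$. Integrate this from $0$ to $M/n$. ∎

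We also need to shift cones. Let $\mathcal C$ be a cone with nonempty interior in a linear subspace of $\mathbb R^{2V}$. By polar coordinates, the Gaussian average of $|K|^2$ over $\mathcal C$ is the dimension of that subspace. For any vector $a$ with $|a|^2\le2V$ and any $t\ge0$, the Jensen and Cauchy–Schwarz inequalities then give

$$\int_{\mathcal C+ta}e^{-|K|^2/2}\ \ge\ e^{-2Vt-Vt^2}\int_{\mathcal C}e^{-|K|^2/2}. \tag{13}$$

## III. The lowest droplet exponent $\theta_l$

We show that, for $t\ge0$,

$$e^{-2Vt-Vt^2}\le P(G>t)\le e^{-cVt}. \tag{14}$$

Integration then gives (2).

Adding $t>0$ to every $K_e$ maps the cone of $\mu$ into $\{G>t\}$, so the lower bound follows from (13). It is a relative of the isolation bounds of discrete optimization [16].

The upper bound makes the cage argument of [5] precise. Consider a $3\times3$ block. Suppose that the eight bonds of its outer ring exceed $16$, and that the sixteen other bonds touching the ring have modulus below $1$. The ring is then aligned in the ground state, since aligning it would gain more than $32$ and lose less than $16$. Reversing the central spin costs the modulus of the sum of its four couplings.

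For $t\le1$, these conditions hold together with a cost below $t$ with probability at least $c't$. There are $\lfloor L/4\rfloor^2$ blocks that use disjoint sets of bonds. This proves the upper bound for $t\le1$, and (10) extends it to $t>1$.

## IV. Large droplets and domain walls

Identify the lifted dual lattice with $\mathbb Z^2$. A *property* $\mathcal A$ is a family of nonempty edge sets of $\mathbb Z^2$ that is closed under adding edges. A *copy* of a property is its image under a symmetry of $\mathbb Z^2$. Define

$$Y_k(\mathcal A)=\min\Big\{\sum_{i=1}^kK(Z_i):\ \text{the lift of }Z_1\cup\dots\cup Z_k\text{ is in }\mathcal A\Big\}.$$

The walls $Z_i$ may have any class and may be empty. Thus $Y_k(\mathcal A)$ is concave in $K$, positive almost surely under $\mu_*$, and nonincreasing in $k$.

Put $\varepsilon=4\overline{X_\delta}$ and define the *price*

$$r(\mathcal A)=\min\{k\ge1:\langle Y_k(\mathcal A)\rangle_*\le k\varepsilon\}.$$

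The empty property has infinite price. Every other property has finite price, because the set of all bonds is a wall. Copies have equal prices, and enlarging a property does not raise its price. Moreover,

$$r\Big(\bigcap_{i\le n}\mathcal A_i\Big)\le\sum_{i\le n}r(\mathcal A_i),\qquad
\min_{i\le n}r(\mathcal A_i)\le2n\,r\Big(\bigcup_{i\le n}\mathcal A_i\Big). \tag{15}$$

The first inequality follows by pooling the walls. The second follows from (12), since $Y_k(\bigcup_i\mathcal A_i)=\min_iY_k(\mathcal A_i)$. They take the place of the FKG inequality and the square-root trick of percolation theory.

Let $\mathcal P$ be the property of containing a path of diameter at least $\delta L$ that meets $[-L,L]^2$. Let $\mathcal F$ be the property that some vertex $z$ is connected to $z+(L,0)$ and some vertex $z'$ is connected to $z'+(0,L)$. The next two propositions are proved in Appendices A and B, respectively.

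**Proposition 2.** *If $K(Z)\ge0$ for every wall $Z$, then $\min_{\alpha\ne0}W_\alpha\le2k\,Y_k(\mathcal F)$ for every $k\ge1$.*

**Proposition 3.** *If $\delta L\ge3$, then $r(\mathcal F)\le C_\delta\,r(\mathcal P)$.*

We now prove (3). The finitely many sizes with $\delta L<3$ can be absorbed into the constant.

By periodicity $Y_1(\mathcal P)\le X_\delta$, so (8) gives $r(\mathcal P)=1$. Hence $k=r(\mathcal F)$ is at most $C_\delta$. By (12) and Proposition 2,

$$\min_{\alpha\neq0}\langle W_\alpha\rangle_*\le6\,\langle\min_{\alpha\ne0}W_\alpha\rangle_*\le12k^2\varepsilon .$$

In the other direction, (8) and (11) give

$$\mu_*(W_\alpha\le t)\le2\mu_\alpha(W_\alpha\le t)\le2t/D_L .$$

Thus $\langle W_\alpha\rangle_*\ge D_L/4$ for every $\alpha\ne0$. Together these bounds give $D_L\le192\,k^2\,\overline{X_\delta}$, which is (3).

## V. The lowest droplet exponent $\lambda_l$

### A. The fraction of large lowest droplets

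Write $X=X_\delta$ and $s=\overline X/4$. By (11), $\mu(X>2s)\ge1/2$. The midpoint of a point of $\{X>2s\}$ and a point of $\{G>2t\}$ lies in $\{X>s,\ G>t\}$, because both functions are concave and nonnegative. Equations (9) and (14) therefore give

$$\mu(X>s\mid G>t)\ge\mu(X>s,\ G>t)\ge2^{-1/2}e^{-2Vt-2Vt^2}.$$

At $t_j=j/V$ the right side is at least $e^{-2(j+1)^2}$. The set $\{G>t_j\}$ is convex, so (10) applies to the conditioned measure and yields

$$\mu(X\le t_{j+1}\mid G>t_j)\le\frac{2(j+1)^3}{Vs}.$$

If $t_{j+1}>s$, this bound holds trivially.

When the lowest droplet is $\delta$-large we have $X=G$. Decomposing according to $t_j<G\le t_{j+1}$ and using (14), we find

$$P(X=G)\le\sum_{j\ge0}e^{-cj}\,\frac{2(j+1)^3}{Vs}\le\frac{C}{V\overline X}.$$

With (3), this proves (4).

### B. The mean size

Take the spins $x=(0,0)$ and $y=(L/2,0)$. Let $\Delta$ be the least energy with $\sigma_x\sigma_y=-1$ minus the least energy with $\sigma_x\sigma_y=+1$. Its law is symmetric and has no atoms.

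*Step 1: $|\Delta|$ is often of order $D_L$ or smaller.* Let $\alpha$ attain the minimum in (1). After a rotation we may assume that walls of class $\alpha$ meet each row an odd number of times. The spins $x,y$ cut their row into two halves, and such a wall meets exactly one half an odd number of times.

Let $X'$ and $X''$ be the minima of $K(Z)$ over the two resulting families. Translation by $(L/2,0)$ exchanges the families, and $\min(X',X'')=W_\alpha$. By (12),

$$\langle X'\rangle_\alpha=\langle X''\rangle_\alpha\le4D_L .$$

Under $\mu$, the quantity $|X'-X''|$ is $|\Delta|$ for the sample with boundary condition $\alpha$. It therefore has the same law as $|\Delta|$. By (8) and Markov's inequality,

$$P(|\Delta|\le16D_L)\ge\tfrac12\,\mu_\alpha(X'+X''\le16D_L)\ge\tfrac14 . \tag{16}$$

*Step 2: the density at zero energy.* Apply Sec. II B to the group of class-$0$ walls that do not separate $x$ from $y$. In that gauge $\Delta$ is the minimum of $K(Z)$ over the class-$0$ walls that do separate them. Hence $S(t)=P(\Delta>t)$ is log-concave on the whole real line.

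Symmetry and (16) give $S(0)=1/2$ and $S(-16D_L)\ge5/8$. Concavity of $\log S$ then implies, for $t>0$,

$$P(|\Delta|\le t)=1-2S(t)\ge1-(4/5)^{t/(16D_L)}. \tag{17}$$

Return to the gauge $\mu$. For a droplet $Z$, consider the set

$$\Sigma_Z(t)=\{K:\ K(Z)=t,\ K(Z')\ge t\text{ for all droplets }Z'\}.$$

Let $f_Z(t)$ be $|Z|^{-1/2}$ times the surface integral of the density of $\mu$ over $\Sigma_Z(t)$. By Fubini's theorem, $Z$ is the lowest droplet with probability $\int_0^\infty f_Z(t)\,dt$.

The cone of $\mu$ is closed, so the reverse Fatou lemma gives

$$\limsup_{t\downarrow0}\ \mu(K(Z)\le t)/t\le f_Z(0).$$

Under $\mu$, $|\Delta|$ is the minimum of $K(Z)$ over droplets that separate $x$ from $y$. A union bound and (17) now show that

$$\sum_{Z\text{ separating }x,y}f_Z(0)\ge\frac{\log(5/4)}{16D_L}. \tag{18}$$

*Step 3: from zero energy to the lowest droplet.* Let $a_e=1/|Z|$ on $Z$ and $a_e=1$ elsewhere. Then $a(Z)=1$. Every other droplet $Z'$ has a bond outside $Z$, so $a(Z')\ge1$. Hence $\Sigma_Z(0)+ta\subset\Sigma_Z(t)$, and (13) gives $f_Z(t)\ge e^{-3}f_Z(0)$ for $t\le1/V$.

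Let $p(x,y)$ be the probability that the lowest droplet separates $x$ from $y$. By (18), $p(x,y)\ge c/(VD_L)$. Finally, average the inequality $p(x,y)\le p(x,z)+p(z,y)$ over all spins $z$. Translation invariance gives

$$p(x,y)\le4\,\overline{v(V-v)}/V^2\le4\,\overline v/V .$$

This proves (5) and completes the proof of the theorem.

## VI. Conclusions

On the torus, excitations of system size cost at least a constant times the cheapest domain wall, whatever their shape. The statistics of the lowest droplet bound the wall energy from both sides, as in (7). Within its own scaling ansatz, the lowest droplet method therefore measures the domain-wall exponent:

$$\theta_l=-2,\qquad\lambda_l=1+\theta_{DW}/2 .$$

With the value of [2], this gives $\lambda_l\simeq0.860$ in place of $0.770(5)$. The effective exponents reported in [5] for square samples do drift upward with $L$, as the explanation by corrections to scaling [6] requires.

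Three limitations should be stated.

- The inequalities (2)–(5) are unconditional, but the equality of exponents uses the ansatz (6), which we have not derived.
- $D_L$ refers to the cheapest twist, or equivalently, within a factor two, to the AA twist. Simulations usually twist one axis. Inserting their value of $\theta_{DW}$ assumes that the exponent does not depend on how the wall is forced. This is standard and numerically supported [3], but it is not proved here. The value $-0.46$ could be asymptotic only if diagonal walls had that exponent too.
- Our constants are far too large to predict the size at which the crossover occurs.

## Appendix A: Recombining walls

We use Edmonds' theorem [12] in the following form. The convex hull of the perfect matchings of a multigraph is defined by $x_e\ge0$, by $x(\partial\{u\})=1$ for each vertex $u$, and by $x(\partial B)\ge1$ for each vertex set $B$ of odd size. Here $\partial B$ is the set of edges leaving $B$. For bipartite graphs the last inequalities are redundant. We identify a face of this polytope with the set of its matchings. The nonempty faces are exactly the sets of minimizers of linear weights.

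For a graph embedded in the torus, a *cycle* means an edge set with even degrees. The *rank* of the graph is the dimension of the span of the homology classes of its cycles in $\mathbb Z_2^2$. Vertex-disjoint cycles have intersection number zero, so their classes are equal if both are nonzero. Two perfect matchings are *homologous* if their symmetric difference has class $0$.

### 1. Faces of the matching polytope

**Lemma 4.** *Let $\Gamma$ be a multigraph embedded in the torus. Let $F$ be a face whose matchings together cover every edge. If all matchings in $F$ are homologous, then $\Gamma$ has rank at most $1$.*

*Proof.* Take a counterexample with the fewest edges. By the remark on disjoint cycles, one component has rank $2$. Minimality then shows that $\Gamma$ is connected.

Call an odd set $B$ *tight* if $B$ and $B^c$ each have at least three vertices and $|M\cap\partial B|=1$ for every $M\in F$.

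*Step 1: there is no tight set.* Suppose that $B$ is tight. Each component of the induced graph $\Gamma[B]$ is incident to an edge of $\partial B$. A matching of $F$ through that edge shows that the component has odd size. Every perfect matching has an edge leaving each odd component, so there is only one component. Thus $\Gamma[B]$ is connected, and likewise $\Gamma[B^c]$.

Suppose first that one side, say $\Gamma[B]$, has rank $0$. Contract a spanning tree of it and delete the resulting loops, which have class $0$. The graph $\Gamma/B$ is embedded in the torus, has rank $2$, and has fewer edges. The images of the matchings of $F$ cover it and are homologous.

These images form a face. Indeed, let $F$ be the set of minimizers of a weight. Add to the weight of each $e\in\partial B$ the least weight of a perfect matching of $B$ minus the end of $e$. The images are exactly the minimizers in $\Gamma/B$ of the modified weight. This contradicts minimality.

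Suppose instead that both sides have positive rank. All their nonzero classes then equal one class $\alpha$. Let $\phi$ be the nonzero linear form on $\mathbb Z_2^2$ with $\phi(\alpha)=0$. Its value on a cycle depends only on the edges of that cycle in $\partial B$.

Since both sides are connected, the cycle space is generated by cycles within one side and cycles with exactly two edges in $\partial B$. As $\Gamma$ has rank $2$, there are $e,e'\in\partial B$ such that $\phi=1$ on every cycle meeting $\partial B$ in $\{e,e'\}$. Choose $M,M'\in F$ with $e\in M$ and $e'\in M'$. Then $M\triangle M'$ is such a cycle, a contradiction.

*Step 2: counting dimensions.* Let $\Gamma$ have $n$ vertices and $m$ edges. By Step 1 and Edmonds' theorem, the affine hull of $F$ is defined by the vertex equations alone. Hence $\dim F\ge m-n$.

The face $F$ is not a single matching, so it has a facet $F'$. Let $Q$ be the set of edges not used by $F'$. If $Q$ were empty, $F'$ would be a counterexample with a tight set, contrary to Step 1. Thus $Q\ne\emptyset$, and by minimality $\Gamma'=\Gamma-Q$ has rank at most $1$.

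Let $\Gamma'$ have $\kappa$ components, of which $\beta$ are bipartite. Its incidence matrix has real rank $n-\beta$. Therefore

$$m-n-1\le\dim F'\le m-|Q|-n+\beta,$$

so $|Q|\le\beta+1$.

The dimension of the cycle space of $\Gamma$ exceeds that of $\Gamma'$ by $|Q|-\kappa+1$. Choose $M\in F$ meeting $Q$, and $M'\in F'$. Then $M\triangle M'$ is a cycle of class $0$ that is not contained in $\Gamma'$. Consequently

$$\operatorname{rank}\Gamma\le\operatorname{rank}\Gamma'+|Q|-\kappa\le\operatorname{rank}\Gamma'+\beta+1-\kappa. \tag{A1}$$

If $\beta<\kappa$, this is at most $1$, a contradiction.

If $\beta=\kappa$, then $\Gamma'$ is bipartite and $F'$ consists of all its perfect matchings. Orient the edges of $M'$ from one color to the other, and all remaining edges the opposite way. In a component that is not a single edge, every edge lies on an $M'$-alternating circuit, so the component is strongly connected. Its directed circuits then generate its cycle space. Each is the difference of two matchings of $F'$, and so has class $0$. Hence $\operatorname{rank}\Gamma'=0$, and (A1) again gives a contradiction. ∎

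### 2. Proof of Proposition 2

Let $Z_1,\dots,Z_k$ attain $Y_k(\mathcal F)$. Their union has rank $2$.

Replace each dual vertex by a small square whose four edges have $K=0$. The resulting graph is trivalent. Its cycles project to walls with the same class and energy, and every wall extends to such a cycle. Extend $Z_1,\dots,Z_k$, and let $Z_{k+1}$ be the union of all the small squares. The union of these $k+1$ cycles still has rank $2$.

Next replace each trivalent vertex by a triangle, as in Fisher's construction [17]. To a cycle $Z$ associate the perfect matching $M(Z)$ consisting of

- the old edges outside $Z$, and
- in each triangle visited by $Z$, the side joining the two visited corners.

This is a bijection between cycles and perfect matchings. Give old edges the weight $w_e=-K_e$ and triangle sides the weight $0$. With $M_0=M(\emptyset)$ we have $w(M(Z))-w(M_0)=K(Z)\ge0$, and $M(Z)\triangle M_0$ has the class of $Z$.

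Put $M_i=M(Z_i)$. Any two sides of a triangle meet, so the graph $\Gamma=M_0\cup\dots\cup M_{k+1}$ has rank $2$. Apply Lemma 4 to $\Gamma$ and the smallest face containing $M_0,\dots,M_{k+1}$. We obtain a perfect matching $M\subset\Gamma$ that is not homologous to $M_0$. It satisfies $|M\cap\partial B|=1$ for every odd set $B$ for which all the $M_i$ do.

Since $M_0$ has minimum weight, linear programming duality provides numbers $s_e,y_B\ge0$ such that every perfect matching $M'$ satisfies

$$w(M')-w(M_0)=\sum_{e\in M'}s_e+\sum_{B\text{ odd}}y_B\,(|M'\cap\partial B|-1). \tag{A2}$$

Let $a_B=\sum_{i=0}^{k+1}(|M_i\cap\partial B|-1)$, a nonnegative even integer. If $a_B=0$, the term of $B$ vanishes for $M$. Otherwise $a_B\ge2$, and $M\subset\Gamma$ gives

$$|M\cap\partial B|-1\le a_B+k+1\le2k\,a_B .$$

Each edge of $M$ also belongs to some $M_i$. Comparing (A2) for $M$ with the sum of (A2) over the $M_i$, we obtain

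$$w(M)-w(M_0)\le2k\sum_{i=1}^kK(Z_i).$$

The left side is the energy of a wall of nonzero class. ∎

## Appendix B: Making walls intersect

This appendix uses only the symmetry and monotonicity of $r$, together with (15). The strategy comes from [10]: if long crossings are expensive, then cheap paths must be so tortuous that they visit prescribed small boxes, where they can be joined.

Below, $h,m,n$ are powers of two, $B_h=[-h,h]^2$, and $\lesssim$ means inequality up to an absolute constant. Paths are self-avoiding. A *crossing* of a horizontal or vertical strip is a path that joins its two boundary lines and touches them only at its ends. An *$h$-path* is a crossing of $|y|\le h$ that has an end with $|x|\le h/16$.

Each of the following properties asks for the existence of a path.

- $\mathcal A_h$: an $h$-path.
- $\mathcal L_h$: a path from left to right in $[-4h,4h]\times[-h,h]$.
- $\mathcal N_{h,m}$, for $m\le h$: an $h$-path that avoids $B_m$. This property is empty when $m=h$.
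- $\mathcal T_{h,m}$: a path in $|y|\le h$ that meets the three boxes $B_m+(u,0)$, $u=0,\pm h/4$.

For $h\ge h_0=2^{11}$, put $\eta=h/256$. Consider a crossing of a horizontal strip of width $2w$, with ends at abscissae $x_1,x_2$. Call it *regular* if $|x_1-x_2|\le\eta$ and its range of abscissae contains $[x_i-w+\eta,\ x_i+w-\eta]$ for both $i$. Use the rotated definition for vertical strips. The last property is:

- $\mathcal I_h$: an irregular crossing, with an end in $B_{2h}$, of a strip whose width lies in $[h,2h]$ and whose boundary lines have coordinates in $\eta\mathbb Z$.

### 1. Elementary constructions

*Localization.* Suppose that a property $\mathcal B$ guarantees a path of diameter at least $s$ meeting $[-R,R]^2$. Let $g<s$ be an integer dividing $s$. The path has a subpath of diameter exactly $s$ that meets the box. This subpath crosses, the short way, an $(s-g)\times(s+g)$ rectangle with corners in $g\mathbb Z^2$.

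The number of possible rectangles is bounded in terms of $R/g$ and $s/g$. By (15) and symmetry, the short crossing of any such rectangle has price at most $C(R/g,s/g)\,r(\mathcal B)$.

Taking $s=3h$ and $g=h$, and splitting further according to the position of one end, gives

$$r(\mathcal A_h)\le C(R/h)\,r(\mathcal B). \tag{B1}$$

*Extension.* Overlapping translates of $\mathcal L_h$, linked by rotated copies, give a left-right crossing of $[-R,R]\times[-h,h]$. Its price is at most $C(R/h)\,r(\mathcal L_h)$.

*The lattice scale.* For $h\le h_0$, the property $\mathcal A_h$ requires one of boundedly many edges, and $\mathcal L_h$ follows from the presence of $8h$ given edges. Hence

$$r(\mathcal L_h)\lesssim r(\mathcal A_h)\qquad(h\le h_0). \tag{B2}$$

### 2. Linking a crossing to its mirror image

We claim that, for $h\ge h_0$,

$$r(\mathcal L_h)\lesssim r(\mathcal I_h), \tag{B3}$$

$$r(\mathcal L_h)\lesssim\max\{r(\mathcal N_{h,m}),\,r(\mathcal T_{h,m})\}. \tag{B4}$$

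We use one planar fact. Let $\gamma,\gamma'$ be disjoint crossings of a horizontal strip, with the top end of $\gamma$ to the left of that of $\gamma'$. Then their bottom ends are in the same order. Moreover, any path in the strip from a point left of $\gamma$ to a point right of $\gamma'$ meets both.

Put $g=\eta/8$. By (15) and symmetry, at a bounded cost in price, we may replace $\mathcal I_h$ by the existence of a crossing in a family of type (i) or (ii) below, in one fixed strip $0\le y\le2w$. In the same way we may replace $\mathcal N_{h,m}$ by the family (iii).

In each case, let $\gamma$ belong to the family and let $\gamma'$ be the image of any member under $x\mapsto u-x$. We show that $\gamma$ and $\gamma'$ are connected within the strip for two values of $u$.

(i) *The top end is in $[0,g]$ and the bottom end has $x>\eta$.* For $u=2g$ or $3g$, the ends of $\gamma$ and $\gamma'$ are in opposite orders or coincide. So the paths intersect.

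(ii) *The top end is in $[0,g]$ and the path stays in $x>-w+\eta$.* Take $u=2g$ or $3g$, and add a left-right crossing of $[-w+\eta,\ w-\eta+3g]\times[0,2w]$. By localization with $s=2w-g$, its price is at most a constant times that of the family. It starts left of $\gamma$ and ends right of $\gamma'$. Either $\gamma$ and $\gamma'$ intersect, or the added path meets both.

(iii) *The strip is $|y|\le h$, the top end has $|x|\le h/16$, and $B_m$ lies to the left of the path.* Take $u=h/4$ or $h/2$. Then $B_m+(u,0)$ lies to the right of $\gamma'$. A translate of $\mathcal T_{h,m}$ supplies a path in the strip joining the two boxes, and we conclude as in (ii).

Call the two values $u_1<u_2$. Require a crossing $\gamma_j$ from the family translated by $j(u_2-u_1)$, and a mirrored crossing $\gamma'_j$ with $u=u_2+j(u_2-u_1)$. Require also the corresponding translates of the added paths. Then $\gamma_j'$ is connected to both $\gamma_j$ and $\gamma_{j+1}$.

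Since $u_2-u_1\ge h/2048$, a bounded number of these links gives a copy of $\mathcal L_h$. This proves (B3) and (B4).

### 3. Passing to a smaller scale

For $h\ge h_0$ and $m\le h/2$, we claim that

$$\min\{r(\mathcal I_h),\,r(\mathcal N_{h/2,m}),\,r(\mathcal T_{h,m})\}\lesssim r(\mathcal A_h). \tag{B5}$$

Consider an edge set that contains an $h$-path $\gamma$ and is not in $\mathcal I_h$. Let $x_0$, with $|x_0|\le16\eta$, be the abscissa of an end of $\gamma$. Let $p$ be the least multiple of $\eta$ with $p\ge x_0-h+\eta$, and put $q=p+2h-4\eta$. Then $p<-3h/4$ and $q>3h/4$.

By regularity, $\gamma$ contains a crossing $\gamma'$ of the vertical strip $p\le x\le q$. Let its left end be $(p,y_0)$, which lies in $B_{2h}$. This crossing is regular too, so it reaches the heights $y_0\pm(h-3\eta)$. Since it stays in $|y|\le h$, we get $|y_0|\le3\eta$.

Let $u\in\{0,\pm h/4\}$. Follow $\gamma'$ from its left end until it first reaches $x=u+h/2$. This is again a regular crossing, so it ends at a height $|y|\le4\eta<h/32$. Its part after the last visit to $x=u-h/2$ is a rotated $(h/2)$-path centered at $(u,0)$.

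If this part avoids $B_m+(u,0)$ for some $u$, then one of three fixed copies of $\mathcal N_{h/2,m}$ holds. Otherwise $\mathcal T_{h,m}$ holds. Now (15) gives (B5).

We need one more relation. For $h\le n/2$, an $n$-path either avoids $B_h$ or is a path of diameter at least $3h$ that meets it. By (15) and (B1),

$$\min\{r(\mathcal N_{n,h}),\,r(\mathcal A_h)\}\lesssim r(\mathcal A_n). \tag{B6}$$

This holds trivially for $h=n$ as well.

### 4. Induction over scales

We now prove

$$r(\mathcal L_n)\lesssim r(\mathcal A_n). \tag{B7}$$

By (B2) we may assume $n>h_0$. Let $C_0\ge1$ be a constant valid in (B2)–(B6). Put $a=r(\mathcal A_n)$ and $b=C_0^2a$.

*Claim.* Let $h_0\le m_1\le n$, and suppose that $r(\mathcal L_h)>C_0b$ for all $m_1\le h\le n$. Then, for $m_1\le m\le h\le n$, we have $r(\mathcal N_{h,m})>b$. If $h>m$, we also have $r(\mathcal T_{h,m})\le b$.

We use downward induction on $m$ and, for fixed $m$, upward induction on $h$. For $h=m$ the property $\mathcal N_{h,m}$ is empty and has infinite price. For $h>m$ we argue as follows.

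1. The outer induction gives $r(\mathcal N_{n,h})>b$, so (B6) gives $r(\mathcal A_h)\le C_0a$.
2. The inner induction gives $r(\mathcal N_{h/2,m})>b$, and (B3) gives $r(\mathcal I_h)>b$.
3. Therefore (B5) gives $r(\mathcal T_{h,m})\le b$.
4. Finally, (B4) gives $r(\mathcal N_{h,m})>b$.

This proves the claim. The thresholds do not change from one scale to the next.

The hypothesis of the claim cannot hold with $m_1=h_0$, since (B6) and (B2) would then give $r(\mathcal L_{h_0})\le b$. So there is a largest $m\in[h_0,n]$ with $r(\mathcal L_m)\le C_0b$. If $m\ge n/16$, extension proves (B7).

Otherwise $m\le n/32$, and the claim with $m_1=2m$ gives $r(\mathcal T_{n,2m})\le b$. Four copies of $\mathcal L_m$ form a connected ring in $B_{4m}$ that meets every path from $B_{2m}$ to the outside of $B_{4m}$.

Place such rings at the points $(jn/4,0)$ with $|j|\le17$. Since $n/4\ge8m$, translates of $\mathcal T_{n,2m}$ connect consecutive rings. The whole structure lies in $|y|\le n$ and gives $\mathcal L_n$. This proves (B7).

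### 5. Proof of Proposition 3

Let $n$ be the largest power of two with $3n\le\delta L$. By (B1) and (B7), $r(\mathcal L_n)\le C_\delta\,r(\mathcal P)$.

By extension, at a price of the same order we can require the long crossing of $[-2L,2L]\times[-n,n]$ and that of its rotation. Call these crossings $\gamma$ and $\gamma'$. A periodic edge set containing them also contains $\gamma'+(L,0)$ and $\gamma+(0,L)$.

The path $\gamma$ meets both $\gamma'$ and $\gamma'+(L,0)$. The path $\gamma'$ meets both $\gamma$ and $\gamma+(0,L)$. Hence the edge set has property $\mathcal F$. Only periodic edge sets enter the definition of the price, so $r(\mathcal F)\le C_\delta\,r(\mathcal P)$. ∎
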